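\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bl}[1]{\mathbf{#1}}
\newcommand{\Var}{\operatorname{Var}}

\title{A Short Proof of the Coding Theorems for Secure Transmission of Sources with Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Villard, Piantanida and Shamai gave two inner bounds, one digital and one hybrid, on the trade-off between rate, distortion and equivocation when a source is sent over a wiretap channel to receivers that have side information. This paper derives both from one short argument. The codebook is a random set of sequences, and it is analyzed after an i.i.d.\ sequence has been planted in it. A single first-moment inequality, used three times under a logarithm, then controls the encoder, the decoder and the leakage. The proof uses no typical sets, no covering, packing or soft-covering lemma, and no Fourier--Motzkin elimination. It allows real-valued observations, and so it also yields the closed-form characterization of the Gaussian case. Condensed proofs of the general outer bound and of the Gaussian converse are included.
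\end{abstract}

\section{Introduction}

Suppose that a sender (Alice) observes a source and describes it over a noisy channel to a receiver (Bob), while a third party (Eve) listens through another channel. Bob and Eve each hold an observation correlated with the source. Alice has to keep Bob's distortion low and Eve's uncertainty about the source high. She may profit from a better channel, from better side information, or from both.

The channel side of this problem goes back to Wyner~\cite{wyner} and to Csisz\'ar and K\"orner~\cite{ck}. The source side goes back to Wyner and Ziv~\cite{wz} and, with an eavesdropper, to Villard and Piantanida~\cite{vp}. Merhav~\cite{merhav} solved the joint problem when both of Eve's observations are degraded versions of Bob's. The general case was studied by Villard, Piantanida and Shamai~\cite{vps}. They proved an outer bound, two coding theorems (for a digital and a hybrid scheme), and an exact characterization in a Gaussian setting where only Eve has side information.

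The two coding theorems are the core of~\cite{vps}, and they are proved there separately. The digital proof combines binned source codebooks with a wiretap codebook, bounds eight error events, and imports equivocation estimates for both components. The hybrid proof bounds six error events, needs a lemma on the dependence between the transmitted index and the codebook, and arranges for Eve to be able to decode when she is given the source. Both end with Fourier--Motzkin elimination.

Lighter methods have appeared since. The output-statistics framework of Yassaee, Aref and Gohari~\cite{osrb} reduces a coding problem to the Slepian--Wolf theorem and a theorem on the uniformity of bin indices. The likelihood encoder of Song, Cuff and Poor~\cite{le} reduces it to channel coding and soft covering. The closest work to ours is~\cite{scp}, which combines the likelihood encoder with hybrid coding~\cite{mlk} in a secrecy problem without side information at the receivers. Its analysis calls on the soft-covering lemma once for the encoder and again for the eavesdropper, on a channel decoder for Bob, and on a superposition version of soft covering when there are two layers.

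In this paper, we prove both coding theorems of~\cite{vps}, exactly as stated there, without any of these auxiliary theorems. The point is that the encoder's bias, Bob's uncertainty and Eve's gain are all logarithms of the same sum, namely the total posterior weight of the codebook given some observation. For our codebook the mean of this sum is bounded by inspection, in~\eqref{eq:key} below, and Jensen's inequality does the rest.

Several ingredients are borrowed. Our encoder is a likelihood encoder, and our codebook is in effect one bin of a nested random binning. The planted distribution plays the part of the idealized distribution of~\cite{le} and of the source coding side of~\cite{osrb}. Averaging over the other codewords inside a logarithm is familiar from channel resolvability~\cite{hayashi,hk}, and Jensen's inequality was used in place of covering and packing lemmas in~\cite{oneshot}. The region that we prove (Theorem~\ref{th:main}) also has precedents: two-layer hybrid coding is shown in~\cite{scp} to contain a separated scheme, and constraints of the form \eqref{eq:c1}, \eqref{eq:c2} appear in~\cite{gcp}. Our contribution is the proof of Section~\ref{sec:proof}. The converse arguments are those of~\cite{vps} in condensed form, and are included so that all four theorems of that paper are proved here.

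Section~\ref{sec:def} gives the definitions and the outer bound. Section~\ref{sec:inner} states one inner bound and deduces the digital and hybrid ones from it. Section~\ref{sec:proof} proves this bound. Section~\ref{sec:gauss} treats the Gaussian case, and Section~\ref{sec:summary} is a summary.

\subsection*{Notation}

We write $x_k^n=(x_k,\dots,x_n)$ and $x^n=x_1^n$, and use boldface for a whole block. For blocks, $p(\bl v|\bl s)$ means $\prod_i p(v_i|s_i)$. A Markov chain is written $X-Y-Z$, and $[x]_+=\max\{0,x\}$. Logarithms are natural.

\section{Problem Definition and General Outer Bound}
\label{sec:def}

\subsection{Problem Definition}

The triples $(A_i,B_i,E_i)$ are i.i.d.\ with law $p(abe)$, and their components are observed by Alice, Bob and Eve, respectively. Alice's channel $p(yz|x)$ is memoryless; Bob receives $Y$ and Eve receives $Z$. Alphabets are finite unless otherwise stated. The distortion measure $d\colon\cA\times\cA\to[0,d_{\max}]$ is extended to blocks by averaging.

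\begin{definition}[Achievability]
An $(n,m)$-code consists of a stochastic encoder $A^n\mapsto X^m$ and a decoder $g(B^n,Y^m)\in\cA^n$. A tuple $(k,D,\Delta)$ is \emph{achievable} if for every $\varepsilon>0$ some code satisfies
\[
\frac mn\le k+\varepsilon,\qquad
\bE\,d\big(A^n,g(B^n,Y^m)\big)\le D+\varepsilon,\qquad
\frac1n H(A^n|E^nZ^m)\ge\Delta-\varepsilon .
\]
The set $\cR^*$ of achievable tuples is closed by definition.
\end{definition}

\begin{remark}
\label{rem:block}
We may regard $\ell$ source symbols as one symbol and $j$ channel uses as one use. If $(1,D,\Delta)$ is achievable for this block system, then $(j/\ell,D,\Delta/\ell)$ is achievable for the original one.
\end{remark}

\subsection{General Outer Bound}

\begin{theorem}[Outer bound {\cite[Theorem~1]{vps}}]
\label{th:outer}
If $(k,D,\Delta)$ is achievable, then there are finite-valued variables with law $p(uv|a)p(abe)\,p(q)p(t|q)p(x|t)p(yz|x)$ and a function $\hat A$ such that $I(V;A|B)\le kI(T;Y)$, $D\ge\bE\,d(A,\hat A(V,B))$, and
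\[
\Delta\le H(A|UE)-\Big[I(V;A|B)-I(U;A|B)-k\big(I(T;Y|Q)-I(T;Z|Q)\big)\Big]_+ .
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:outer}.
\end{IEEEproof}

\section{Layered Scheme}
\label{sec:inner}

\subsection{General Statement}

\begin{theorem}[Layered scheme]
\label{th:main}
Let $U,V,X$ be finite-valued variables with joint law $p(u|v)p(vx|a)p(abe)p(yz|x)$, and let $\hat A(V,B,Y)$ be any estimator. If
\begin{align}
I(U;A)&\le I(U;BY),\label{eq:c1}\\
I(V;A)&\le I(V;BY),\label{eq:c2}
\end{align}
then $(1,\bar D,\bar\Delta)$ is achievable, where $\bar D=\bE\,d(A,\hat A(V,B,Y))$ and
\begin{equation}
\label{eq:delta}
\bar\Delta=H(A|UEZ)-\big[I(V;AZ|U)-I(V;BY|U)\big]_+ .
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:proof}.
\end{IEEEproof}

The first term of~\eqref{eq:delta} is Eve's uncertainty when she is given the layer $U$ and treats $Z$ as the output of a memoryless channel. The bracket bounds what she gains by also knowing the codebook.

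\subsection{Special Cases}

\begin{corollary}[Digital scheme {\cite[Theorem~2]{vps}}]
\label{cor:digital}
A tuple $(k,D,\Delta)$ is achievable if there are finite-valued variables with law $p(u|v)p(v|a)p(abe)\,p(q)p(t|q)p(x|t)p(yz|x)$ and a function $\hat A$ such that
\begin{gather*}
I(U;A|B)\le kI(Q;Y),\qquad I(V;A|B)\le kI(T;Y),\qquad D\ge\bE\,d(A,\hat A(V,B)),\\
\Delta\le H(A|UE)-\Big[I(V;A|UB)-k\big(I(T;Y|Q)-I(T;Z|Q)\big)\Big]_+ .
\end{gather*}
\end{corollary}
\begin{IEEEproof}
Take $\ell$ copies of the source variables and $j=\lfloor k\ell\rfloor+1$ copies of the channel variables, all independent. Apply Theorem~\ref{th:main} to the block system, with layers $(U^\ell,Q^j)$ and $(V^\ell,T^j)$ and input $X^j$. Since $U-V-A-B$, conditions \eqref{eq:c1} and \eqref{eq:c2} read $\ell I(U;A|B)\le jI(Q;Y)$ and $\ell I(V;A|B)\le jI(T;Y)$, which hold. Expression~\eqref{eq:delta} becomes
\[
\ell H(A|UE)-\big[\ell I(V;A|UB)-j\big(I(T;Y|Q)-I(T;Z|Q)\big)\big]_+ .
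\]
Use Remark~\ref{rem:block} and let $\ell\to\infty$.
\end{IEEEproof}

\begin{corollary}[Hybrid scheme {\cite[Theorem~3]{vps}}]
\label{cor:hybrid}
A tuple $(1,D,\Delta)$ is achievable if there are variables with the law of Theorem~\ref{th:main}, with $X$ a function of $(V,A)$, such that $I(U;A)\le I(U;BY)$, $I(V;A|U)\le I(V;BY|U)$, $D\ge\bar D$, and
\begin{equation}
\label{eq:hybrid}
\Delta\le H(A|UE)-I(V;A|U)-I(X;Z|UE)+\min\{I(V;BY|U),\,I(V;AZ|U)\}.
\end{equation}
\end{corollary}
\begin{IEEEproof}
The two rate conditions add up to~\eqref{eq:c2}. Moreover,
\[
I(X;Z|UE)=I(VA;Z|UE)=I(A;Z|UE)+I(V;Z|UA).
\]
So the first three terms of~\eqref{eq:hybrid} sum to $H(A|UEZ)-I(V;AZ|U)$, and the right side of~\eqref{eq:hybrid} equals $\bar\Delta$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{th:main} (Layered Scheme)}
\label{sec:proof}

We first prove the following statement. The case of equality in~\eqref{eq:c2} is reduced to it in Section~\ref{sec:boundary}.

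\begin{proposition}
\label{prop:strict}
Suppose that \eqref{eq:c1} holds and that \eqref{eq:c2} is strict. For every $\varepsilon>0$ and every function $\kappa$ on the input alphabet, some $(n,n)$-code has distortion at most $\bar D+\varepsilon$, equivocation rate at least $\bar\Delta-\varepsilon$, and cost $\frac1n\sum_i\bE\kappa(X_i)\le\bE\kappa(X)+\varepsilon$. Here $B,E,Y,Z$ may be real-valued.
\end{proposition}

Replacing $V$ by $(U,V)$ changes none of the quantities involved, so we assume that $U=u(V)$ is a function of $V$. Put $W=(B,Y)$. Fix $\delta>0$ with $2\delta<H(V|A)-H(V|W)$, and set
\[
r_1=[H(U|W)-\delta]_+,\qquad r_2=H(V|UW)+2\delta,\qquad
\alpha=e^{-nr_1},\qquad\beta=e^{-nr_2}.
\]
Since $H(V|W)=H(U|W)+H(V|UW)$, and $H(U|W)\le H(U|A)$ by~\eqref{eq:c1},
\begin{equation}
\label{eq:rates}
H(V|W)<r_1+r_2<H(V|A),\qquad\text{and}\qquad r_1<H(U|A)\ \text{ unless }\ \alpha=1 .
\end{equation}

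\subsection{Codebook Generation}

Mark each $\bl u\in\cU^n$ with probability $\alpha$ and each $\bl v\in\cV^n$ with probability $\beta$, all independently. Let $C$ be the collection of marks and $\pi$ its law. Call $\bl v$ a \emph{codeword} if both $\bl v$ and $u(\bl v)$ are marked. For an observation $\bl s$, the \emph{weight} of the codebook $c$ is
\[
N(\bl s,c)=\sum_{\text{codewords }\bl v\text{ of }c}p(\bl v|\bl s).
\]

\subsection{Encoding and Decoding Procedures}

Alice selects the codeword $\bl v$ with probability $p(\bl v|\bl a)/N(\bl a,c)$, and draws the channel input from $p(\bl x|\bl v,\bl a)$. Bob finds a codeword $\hat{\bl v}$ that maximizes $p(\hat{\bl v}|\bl w)$, and outputs the symbols $\hat A(\hat v_i,w_i)$. Where these rules are undefined, a fixed sequence is used. Let $\bP_0$ be the law of this system when $C\sim\pi$ is independent of the source.

\subsection{Planted Distribution}

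We do the analysis under another law $\bP$. Draw $n$ i.i.d.\ copies of $(A,B,E,U,V,X,Y,Z)$, draw the marks independently from $\pi$, and then mark $\bl U$ and $\bl V$ as well. Until Section~\ref{sec:end}, expectations and entropies refer to $\bP$.

Given the i.i.d.\ variables, the codebook equals $c$ with probability $\pi(c)/(\alpha\beta)$ if $\bl V$ is a codeword of $c$, and with probability zero otherwise. Let $S$ be any subcollection of the eight variables. By Bayes' rule,
\begin{equation}
\label{eq:bayes}
\bP(c|\bl s)=\pi(c)\,\frac{N(\bl s,c)}{\alpha\beta},\qquad
\bP(\bl v|\bl s,c)=\frac{p(\bl v|\bl s)}{N(\bl s,c)}\quad\text{for codewords }\bl v .
\end{equation}
A sequence $\bl v\ne\bl V$ is a codeword with probability $\beta$ if $u(\bl v)=\bl U$, and with probability $\alpha\beta$ otherwise. Hence
\begin{equation}
\label{eq:key}
\boxed{\ \bE\big[N(\bl S,C)\,\big|\,\bl V,\bl S\big]\le p(\bl V|\bl S)+(1-\alpha)\beta\,p(\bl U|\bl S)+\alpha\beta\ }
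\end{equation}
We use~\eqref{eq:key} three times, always through Jensen's inequality conditionally on $(\bl V,\bl S)$. The resulting expressions are evaluated with $\log(1+x+y)\le\log(1+x)+\log(1+y)$ and the following standard estimate (cf.~\cite{hayashi}).

\begin{lemma}
\label{lem:walk}
Let $\xi_1,\xi_2,\dots$ be i.i.d.\ and integrable, with $\bE e^{\xi_1}<\infty$. If $\mu\ge0$ and $\mu>\bE\xi_1$, then
$\bE\log(1+e^{\xi_1+\dots+\xi_n})\le n\mu+o(1)$.
\end{lemma}
\begin{IEEEproof}
For $0<s\le1$ we have $s\log(1+x)\le\log(1+x^s)\le x^s$. Hence the left side is at most
\[
n\mu+\bE\log\big(1+e^{\xi_1+\dots+\xi_n-n\mu}\big)\le n\mu+s^{-1}\big(\bE e^{s(\xi_1-\mu)}\big)^n .
\]
For small $s$, $\bE e^{s(\xi_1-\mu)}<1$, because its right derivative at $s=0$ is $\bE\xi_1-\mu<0$.
\end{IEEEproof}

In each application, $\xi_i$ is integrable because $H(V)<\infty$. It is also at most a constant plus $-\log p(V_i|S_i)$, and $\bE[1/p(V|S)]\le|\cV|$. So only the mean of $\xi_i$, which we call the \emph{drift}, has to be checked.

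\subsection{Encoding at Alice}

Take $S=A$. By~\eqref{eq:bayes}, $\bP(\bl v|\bl a,c)$ is exactly Alice's rule. Given $(\bl A,C,\bl V)$, the remaining variables have law $p(\bl b\bl e|\bl a)p(\bl x|\bl v\bl a)p(\bl y\bl z|\bl x)$ under both $\bP$ and $\bP_0$. The two laws therefore differ only in the marginal of $(\bl A,C)$, and their relative entropy is
\begin{equation}
\label{eq:enc}
\mathsf D(\bP\|\bP_0)=\bE\log\frac{N(\bl A,C)}{\alpha\beta}
\le\bE\log\Big(1+(1-\alpha)\frac{p(\bl U|\bl A)}{\alpha}+\frac{p(\bl V|\bl A)}{\alpha\beta}\Big)\longrightarrow0 .
\end{equation}
Indeed, the two fractions have drifts $r_1-H(U|A)$ and $r_1+r_2-H(V|A)$. By~\eqref{eq:rates} both are negative, except that the first term is absent when $\alpha=1$. So Lemma~\ref{lem:walk} applies with $\mu=0$.

\subsection{Distortion at Bob}

Take $S=W$. By~\eqref{eq:bayes}, Bob's rule is the maximum a posteriori rule under $\bP$. Every distribution $q$ satisfies $1-\max q\le-\log\max q\le H(q)$, so
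\begin{equation}
\label{eq:dec}
\bP(\hat{\bl V}\ne\bl V)\le H(\bl V|\bl WC)=\bE\log\frac{N(\bl W,C)}{p(\bl V|\bl W)}
\le\bE\log\Big(1+\frac{\beta\,p(\bl U|\bl W)}{p(\bl V|\bl W)}+\frac{\alpha\beta}{p(\bl V|\bl W)}\Big)\longrightarrow0 .
\end{equation}
Here the drifts are $H(V|UW)-r_2<0$ and $H(V|W)-r_1-r_2<0$. Thus the mean distortion under $\bP$ is at most $\bar D+o(1)$.

\subsection{Equivocation Rate at Eve}

Take $S=(U,A,E,Z)$, so that $p(\bl U|\bl S)=1$. We have $I(\bl S;C|\bl U)\le\bE\log[\bP(C|\bl S)/R(C|\bl U)]$ for every conditional law $R$. Choose $R(c|\bl u)=\pi(c)/\alpha$ on those $c$ in which $\bl u$ is marked. Then
\begin{equation}
\label{eq:leak}
I(\bl S;C|\bl U)\le\bE\log\frac{N(\bl S,C)}{\beta}\le\bE\log\Big(1+\frac{p(\bl V|\bl S)}{\beta}\Big).
\end{equation}
Since $E-A-(V,Z)$, the drift is $r_2-H(V|UAZ)=I(V;AZ|U)-I(V;W|U)+2\delta$. Lemma~\ref{lem:walk}, with $\mu$ equal to the bracket in~\eqref{eq:delta} plus $3\delta$, gives
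\begin{equation}
\label{eq:equiv}
H(\bl A|\bl E\bl ZC)\ge H(\bl A|\bl U\bl E\bl ZC)\ge nH(A|UEZ)-I(\bl S;C|\bl U)\ge n(\bar\Delta-3\delta)-o(1).
\end{equation}

\subsection{End of Proof}
\label{sec:end}

By~\eqref{eq:enc} and Pinsker's inequality, the total variation distance $\tau$ between $\bP$ and $\bP_0$ tends to zero. Distortion and cost are bounded, so passing from $\bP$ to $\bP_0$ changes their means by $o(1)$. Under $\bP$ the mean cost is exactly $\bE\kappa(X)$.

The entropy $H(\bl A|\bl E\bl ZC)$ changes by at most $\tau n\log|\cA|+\log2=o(n)$. To see this, write the two laws as mixtures that share a component of weight $1-\tau$. Under either law, revealing which component was drawn lowers the entropy by at most $\log2$. What remains is a term common to both laws plus a number in $[0,\tau n\log|\cA|]$.

So for small $\delta$ and large $n$, the averages of distortion, cost and equivocation over $C\sim\pi$ meet their targets within $\varepsilon/2$. There are finitely many codebooks, and all three quantities are additive over independent blocks. Concatenating many blocks, and using the codebook $c$ on a fraction of them close to $\pi(c)$, gives the required code. This proves Proposition~\ref{prop:strict}.

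\subsection{Boundary Case}
\label{sec:boundary}

We now remove the assumption that~\eqref{eq:c2} is strict.

Suppose first that $I(X_0;Y_0)>0$ for some channel input $X_0$. Take $\ell$ independent copies of all the variables, add one channel use with independent input $X_0$, and append $X_0$ to both layers. In this block system, \eqref{eq:c1} still holds, \eqref{eq:c2} is strict, and \eqref{eq:delta} equals $\ell\bar\Delta$. By Proposition~\ref{prop:strict} and Remark~\ref{rem:block}, $(1+1/\ell,\bar D,\bar\Delta)$ is achievable. Let $\ell\to\infty$.

Otherwise $Y$ is independent of $(A,B,V)$. Then~\eqref{eq:c2} gives $I(V;A|B)=I(V;A)-I(V;B)\le0$, so $A-B-(V,Y)$. Hence some function of $B$ alone has distortion at most $\bar D$, while a constant channel input leaves equivocation $H(A|E)\ge\bar\Delta$. This proves Theorem~\ref{th:main}.\hfill$\blacksquare$

\section{Secure Transmission of a Gaussian Source Over a Gaussian Wiretap Channel}
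\label{sec:gauss}

\subsection{System Model}

Let $A$ be standard Gaussian, and let $E=A+N_E$, $Y=X+N_Y$ and $Z=X+N_Z$. The noises are independent centered Gaussians with variances $P_E,P_Y,P_Z$. Bob has no side information. A pair $(D,D_E)$ of positive numbers is \emph{achievable} with power $P>0$ if for every $\varepsilon>0$ some $(n,n)$-code satisfies
\[
\tfrac1n\bE\|\bl A-g(\bl Y)\|^2\le D+\varepsilon,\qquad
\tfrac1n h(\bl A|\bl E\bl Z)\ge\tfrac12\log(2\pi eD_E)-\varepsilon,\qquad
\tfrac1n\bE\|\bl X\|^2\le P+\varepsilon .
\]

\begin{theorem}[Closed-form characterization {\cite[Theorem~4]{vps}}]
\label{th:gauss}
Let $P_Y<P_Z$ and $\rho=(1+P/P_Z)/(1+P/P_Y)$. Then $(D,D_E)$ is achievable if and only if
\[
D\ge\frac1{1+P/P_Y}\qquad\text{and}\qquad D_E\le\frac1{\max\{1,\rho/D\}+1/P_E}\,.
\]
\end{theorem}

The converse part is proved in Appendix~\ref{app:gaussconv}, and the direct part below.

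\subsection{Hybrid Coding}

We use the Gaussian family of~\cite{vps}, but avoid solving for its parameters. The achievable set is closed and monotone in $D$, so we may assume that $1/(1+P/P_Y)<D\le\rho$. Define $\Gamma\in(0,P]$ by
\[
1+\Gamma/P_Z=D\,(1+P/P_Y).
\]
Let $G$ be centered Gaussian with variance $\Gamma$, independent of the source and the noises. Take $U$ constant and
\[
X=G+\sigma A,\qquad V=G+\theta A,\qquad\sigma=\sqrt{P-\Gamma}.
\]

We can choose $\theta$ so that $\Var[A|VY]=D$. Indeed, this variance is continuous in $\theta$ and tends to zero as $\theta\to\infty$. At $\theta=\lambda\sigma$, where $\lambda=\Gamma/(\Gamma+P_Y)$ is Costa's coefficient~\cite{costa}, the variable $V-\lambda Y$ is independent of $(A,Y)$. There the variance equals $\Var[A|Y]=(1+\Gamma/P_Y)/(1+P/P_Y)\ge D$.

With this choice, the chain rule and $I(VA;Y)=I(X;Y)$ give
\[
I(V;Y)-I(V;A)=I(X;Y)-I(A;VY)=\tfrac12\log(1+\Gamma/P_Z)=I(V;Z|A).
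\]
In other words,
\begin{equation}
\label{eq:balance}
I(V;A)<I(V;Y)=I(V;AZ).
\end{equation}
So \eqref{eq:c2} is strict and the bracket in~\eqref{eq:delta} vanishes. Appendix~\ref{app:quant} applies Proposition~\ref{prop:strict} to quantized versions of these variables, and shows that distortion $D$ and equivocation rate $h(A|EZ)$ are achievable with power $P$. Finally,
\[
\frac1{\Var[A|EZ]}=1+\frac{P-\Gamma}{\Gamma+P_Z}+\frac1{P_E}=\frac\rho D+\frac1{P_E},
\]
which proves the direct part.

\section{Summary}
\label{sec:summary}

The digital and hybrid inner bounds of~\cite{vps} are special cases of one layered bound, whose proof rests on the single inequality~\eqref{eq:key}. Conditioning on Alice's observation shows that the planted codebook is a valid model of the real system. Conditioning on Bob's shows that he can decode. Conditioning on Eve's, together with the source and the first layer, bounds the leakage. The Gaussian characterization follows by balancing the last two, as in~\eqref{eq:balance}. We have not addressed the gap between the general inner and outer bounds.

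\appendices

\section{Proof of Theorem~\ref{th:outer} (Outer Bound)}
\label{app:outer}

For sequences $F^n,G^n$ and a variable $M$, put $M_i=(M,F^{i-1},G_{i+1}^n)$. Then
\begin{equation}
\label{eq:tele}
H(F^n|M)-H(G^n|M)=\sum_i\big[H(F_i|M_i)-H(G_i|M_i)\big],
\end{equation}
because the $i$th term equals $H(F^iG_{i+1}^n|M)-H(F^{i-1}G_i^n|M)$. This is a form of the identity in~\cite[Lemma~7]{ck}.

Given a code that meets the constraints within $\varepsilon$, define
\[
U_i=(\bl Z,B^{i-1},E_{i+1}^n),\quad
V_i=(\bl Y,A^{i-1},B^{i-1},B_{i+1}^n),\quad
Q_j=(\bl B,Y^{j-1},Z_{j+1}^m),\quad
T_j=(\bl A,Q_j).
\]
Draw $i$ and $j$ uniformly and independently, include them in the auxiliary variables, and drop the subscripts. Memorylessness gives $(U,V)-A-(B,E)$ and $Q-T-X-(Y,Z)$. Bob's $i$th estimate is a function of $(V_i,B_i)$, which defines $\hat A$. By the chain rule,
\begin{align}
H(\bl A|\bl B\bl Y)&=nH(A|VB),\label{eq:o1}\\
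nI(V;A|B)&=I(\bl A;\bl Y|\bl B)\le\textstyle\sum_jI(T_j;Y_j)\le mI(T;Y),\label{eq:o2}\\
H(\bl A|\bl E\bl Z)&=\textstyle\sum_iH(A_i|A^{i-1}B^{i-1}\bl E\bl Z)\le nH(A|UE).\label{eq:o3}
\end{align}
Whenever $M-A-(B,E)$, we have
\[
H(A|EM)-H(A|BM)=H(B|M)-H(E|M)+H(E|A)-H(B|A).
\]
Use this for blocks with $M=\bl Z$, apply~\eqref{eq:tele} to $(\bl B,\bl E)$, and use it again for letters with $M=U$. This gives
\begin{equation}
\label{eq:o4}
H(\bl A|\bl E\bl Z)-H(\bl A|\bl B\bl Z)=n\big[H(A|UE)-H(A|UB)\big].
\end{equation}
Next apply~\eqref{eq:tele} to $(\bl Y,\bl Z)$, with $M=\bl B$ and with $M=(\bl A,\bl B)$, and subtract:
\begin{equation}
\label{eq:o5}
H(\bl A|\bl B\bl Z)-H(\bl A|\bl B\bl Y)=m\gamma,\qquad\gamma=I(T;Y|Q)-I(T;Z|Q).
\end{equation}
Adding \eqref{eq:o1}, \eqref{eq:o4} and \eqref{eq:o5} yields
\[
\tfrac1nH(\bl A|\bl E\bl Z)=H(A|UE)-I(V;A|B)+I(U;A|B)+\tfrac mn\gamma .
\]
If $\gamma<0$, replace $Q$ by $T$, which raises $\gamma$ to zero. Together with \eqref{eq:o2} and \eqref{eq:o3}, this gives the inequalities of the theorem for $(k+\varepsilon,D+\varepsilon,\Delta-\varepsilon)$.

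Each term depends on only one of $p(u|a)$, $p(v|a)$ and $p(qtx)$, so the variables can be given the stated joint law. By Carath\'eodory's theorem, a finite mixture can be reweighted onto $r+1$ of its components while keeping $r$ given averages. Apply this to $U$, to $V$, to $T$ for each value of $Q$, and to $Q$, keeping the laws of $A$ and $X$ and the terms above. The alphabet sizes are then bounded independently of the code, and compactness allows us to let $\varepsilon\to0$.\hfill$\blacksquare$

\section{Proof of the Converse Part of Theorem~\ref{th:gauss}}
\label{app:gaussconv}

Write $\cN(\bl S|M)=e^{2h(\bl S|M)/n}/(2\pi e)$. We use the conditional entropy power inequality~\cite[Section~2.2]{ek}: if $\bl N$ is white Gaussian noise of variance $s$, independent of $(\bl S,M)$, then $\cN(\bl S+\bl N|M)\ge\cN(\bl S|M)+s$.

The claimed bounds are continuous in $(D,D_E,P)$, so it suffices to consider a code that meets the constraints with $\varepsilon=0$. Since the Gaussian law maximizes entropy for a given second moment,
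\[
\tfrac n2\log(1/D)\le I(\bl A;\bl Y)\le I(\bl X;\bl Y)\le\tfrac n2\log(1+P/P_Y).
\]
This is the first bound.

Only the marginal channels matter, so we may take $\bl Z$ to be $\bl Y$ plus independent noise of variance $P_Z-P_Y$. Then $\cN(\bl Z)\ge\cN(\bl Y)+P_Z-P_Y$ and $\cN(\bl Y)\le P+P_Y$, whence
\[
I(\bl A;\bl Y)-I(\bl A;\bl Z)=I(\bl A;\bl Y|\bl Z)\le I(\bl X;\bl Y|\bl Z)
=\frac n2\log\frac{\cN(\bl Y)P_Z}{\cN(\bl Z)P_Y}\le\frac n2\log\frac1\rho\,.
\]
Therefore $\nu=\cN(\bl A|\bl Z)=e^{-2I(\bl A;\bl Z)/n}$ is at most $\min\{1,D/\rho\}$. Finally, $h(\bl A|\bl E\bl Z)=h(\bl A|\bl Z)+h(\bl N_E)-h(\bl E|\bl Z)$ and $\cN(\bl E|\bl Z)\ge\nu+P_E$. So
\[
D_E\le\cN(\bl A|\bl E\bl Z)\le\frac{\nu P_E}{\nu+P_E}=\frac1{1/\nu+1/P_E}\,,
\]
which gives the second bound.\hfill$\blacksquare$

\section{Quantization in the Direct Part of Theorem~\ref{th:gauss}}
\label{app:quant}

Let $q_j$ clip its argument to $[-j,j]$ and round it toward zero to a multiple of $1/j$. Put
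\[
A'=q_j(A),\qquad V'=q_j(G+\theta A'),\qquad X'=V'+(\sigma-\theta)A',
\]
and let $Y'=X'+N_Y$ and $Z'=X'+N_Z$. Let $\varphi(V,Y)=\bE[A|VY]$, which is linear, and put $\hat A'=q_j(\varphi(V',Y'))$. Since $|q_j(x)|\le|x|$, dominated convergence shows that $(A',V',X',Y',Z',\hat A')$ tends to $(A,V,X,Y,Z,\varphi(V,Y))$ in mean square as $j\to\infty$. Moreover:
\begin{itemize}
\item $I(V';A')\le I(G+\theta A';A')\le\frac12\log(1+\theta^2/\Gamma)=I(V;A)$, because $\bE A'^2\le1$;
\item $\limsup I(X';Z'|E)\le I(X;Z|E)$, because $h(Z'|E)\le\frac12\log\big(2\pi e\,\bE(Z'-\bE[Z|E])^2\big)\to h(Z|E)$;
\item $\liminf I(V';Y')\ge I(V;Y)$ and $\liminf I(V';A'Z')\ge I(V;AZ)$, because mutual information is lower semicontinuous under weak convergence of the joint law~\cite{posner}.
\end{itemize}
By~\eqref{eq:balance}, $I(V';A')<I(V';Y')$ for large $j$. So Proposition~\ref{prop:strict} applies to the finite source $A'$, with $U$ constant, squared-error distortion and $\kappa(x)=x^2$. Writing $\bar\Delta$ in the form~\eqref{eq:hybrid}, we obtain a code with
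\[
\tfrac1nI(\bl A';\bl Z|\bl E)\le I(V';A')+I(X';Z'|E)-\min\{I(V';Y'),\,I(V';A'Z')\}+\varepsilon .
\]
By the three facts above and~\eqref{eq:balance}, for large $j$ the right side is at most
\[
I(X;Z|E)-I(V;Z|A)+2\varepsilon=I(A;Z|E)+2\varepsilon .
\]
The encoder sees only $\bl A'$, so $I(\bl A;\bl Z|\bl E)=I(\bl A';\bl Z|\bl E)$. Hence $\frac1nh(\bl A|\bl E\bl Z)\ge h(A|EZ)-2\varepsilon$.

The power of the code is at most $\bE X'^2+\varepsilon$. By the triangle inequality, its root-mean-square error for $\bl A$ is at most
\[
\big(\bE(A'-\hat A')^2+\varepsilon\big)^{1/2}+\big(\bE(A-A')^2\big)^{1/2}.
\]
These two bounds tend to $P$ and $\sqrt D$ as $j\to\infty$ and $\varepsilon\to0$.\hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{wyner} A.~D. Wyner, ``The wire-tap channel,'' \emph{Bell Syst. Tech. J.}, vol.~54, no.~8, 1975.

\bibitem{ck} I.~Csisz\'ar and J.~K\"orner, ``Broadcast channels with confidential messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, no.~3, 1978.

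\bibitem{wz} A.~D. Wyner and J.~Ziv, ``The rate-distortion function for source coding with side information at the decoder,'' \emph{IEEE Trans. Inf. Theory}, vol.~22, no.~1, 1976.

\bibitem{vp} J.~Villard and P.~Piantanida, ``Secure multiterminal source coding with side information at the eavesdropper,'' arXiv:1105.1658, 2011.

\bibitem{merhav} N.~Merhav, ``Shannon's secrecy system with informed receivers and its application to systematic coding for wiretapped channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~6, 2008.

\bibitem{vps} J.~Villard, P.~Piantanida, and S.~Shamai (Shitz), ``Secure transmission of sources over noisy channels with side information at the receivers,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~1, 2014; arXiv:1201.2315.

\bibitem{osrb} M.~H. Yassaee, M.~R. Aref, and A.~Gohari, ``Achievability proof via output statistics of random binning,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~11, 2014; arXiv:1203.0730.

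\bibitem{le} E.~C. Song, P.~Cuff, and H.~V. Poor, ``The likelihood encoder for lossy compression,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~4, 2016; arXiv:1408.4522.

\bibitem{scp} E.~C. Song, P.~Cuff, and H.~V. Poor, ``Joint source-channel secrecy using hybrid coding,'' arXiv:1504.05538, 2015.

\bibitem{mlk} P.~Minero, S.~H. Lim, and Y.-H. Kim, ``A unified approach to hybrid coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~4, 2015.

\bibitem{hayashi} M.~Hayashi, ``Exponential decreasing rate of leaked information in universal random privacy amplification,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~6, 2011.

\bibitem{hk} J.~Hou and G.~Kramer, ``Informational divergence approximations to product distributions,'' arXiv:1302.0215, 2013.

\bibitem{oneshot} M.~H. Yassaee, M.~R. Aref, and A.~Gohari, ``A technique for deriving one-shot achievability results in network information theory,'' arXiv:1303.0696, 2013.

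\bibitem{gcp} Z.~Goldfeld, P.~Cuff, and H.~H. Permuter, ``Wiretap channels with random states non-causally available at the encoder,'' arXiv:1608.00743, 2016.

\bibitem{costa} M.~H.~M. Costa, ``Writing on dirty paper,'' \emph{IEEE Trans. Inf. Theory}, vol.~29, no.~3, 1983.

\bibitem{ek} A.~El~Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.

\bibitem{posner} E.~C. Posner, ``Random coding strategies for minimum entropy,'' \emph{IEEE Trans. Inf. Theory}, vol.~21, no.~4, 1975.

\end{thebibliography}

\end{document}
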